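\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ln}{L_{\mathrm{near}}}
\newcommand{\Lf}{L_{\mathrm{far}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The critical window for detecting correlated Erd\H{o}s-R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two unlabeled graphs are either independent, or obtained by sub-sampling a common parent $\mathbf G(n,p)$ with probability $s$. For $p=n^{-\alpha+o(1)}$, Ding and Du showed that the two cases become distinguishable when $nps^2$ passes a constant determined by the densest subgraph of a sparse random graph. We find the scaling limit of this transition for every $\alpha\in(0,1)$. The critical window has width of order exactly $n^{-1/2}$, and inside it the total variation distance converges to a Gaussian distribution function with an explicit variance. The proof shows that the log-likelihood ratio fluctuates with a densest subgraph functional, for which we establish a central limit theorem.
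\end{abstract}

\section{Introduction}

This paper describes how the correlation between two unlabeled Erd\H{o}s-R\'enyi graphs passes from undetectable to detectable. The model has parameters $p,s\in(0,1)$. Take a parent graph $\mathbf G(n,p)$ on $[n]$, and form two subgraphs independently, each keeping every edge with probability $s$. Call the first one $G$. Relabel the second by a hidden uniform permutation $\pi^*$ and call it $\mathsf G$. Given $(G,\mathsf G)$, one has to decide between
\begin{align*}
\operatorname{H}_0:&\ (G,\mathsf G)\sim\mathsf P,\text{ the law of two independent copies of }\mathbf G(n,ps),\\
\operatorname{H}_1:&\ (G,\mathsf G)\sim\mathsf Q,\text{ the law of the correlated pair just described.}
\end{align*}
The smallest possible sum of the two error probabilities is $1-\TV(\mathsf P,\mathsf Q)$. Let $\varrho(\lambda)$ be the limiting maximal edge-vertex ratio of a subgraph of $\mathbf G(n,\lambda/n)$, and let $\Phi$ be the standard normal distribution function.

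\begin{thm}\label{thm:main}
Let $\alpha\in(0,1)$ and $p=n^{-\alpha+o(1)}$, and let $\sigma=\sigma(\alpha)\in(0,\infty)$ be given by \eqref{eq:sigma} below. There is a sequence $\lambda_n$, depending on $p$, such that
\begin{equation}\label{eq:profile}
\sup_{0<s<1}\Big|\TV(\mathsf P,\mathsf Q)-\Phi\Big(\frac{\sqrt n\,(nps^2-\lambda_n)}{\sigma}\Big)\Big|\to0\quad\text{as }n\to\infty,
\end{equation}
and
\begin{equation}\label{eq:location}
\lambda_n=\varrho^{-1}\Big(\frac{\log n}{\log(1/p)}\Big)+O\Big(\frac1{\log n}\Big).
\end{equation}
Moreover, if $nps^2=\lambda_n+x/\sqrt n$ with $x$ fixed, then $\mathrm d\mathsf Q/\mathrm d\mathsf P\to1-\Phi(x/\sigma)$ in $\mathsf P$-probability.
\end{thm}

The closest earlier result is that of Ding and Du \cite[Theorem 1.1]{DD23a}, which sharpened the bounds of Wu, Xu and Yu \cite{WXY23}. With $\lambda_*=\varrho^{-1}(1/\alpha)$ and $\eps>0$ fixed, it gives $\TV\to1$ for $nps^2\ge\lambda_*+\eps$ and $\TV\to0$ for $nps^2\le\lambda_*-\eps$. To our knowledge, no bound better than $o(1)$ was known for the width of the transition when $\alpha\in(0,1)$. Theorem~\ref{thm:main} gives its exact order and the optimal testing error at each point in it. For example, $\alpha=1/2$ has $\lambda_*\approx3.588$ and $\sigma\approx2.95$. The last assertion says that in the window $\mathsf Q$ is asymptotically a mixture of $\mathsf P$ and a law singular to $\mathsf P$.

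We define $\lambda_n$ as a point where $\TV=1/2$, and we do not obtain a closed formula for it beyond \eqref{eq:location}. The endpoint $\alpha=1$, where the relevant random graph is nearly critical, is not treated here.

\medskip
\noindent{\bf Background and related work.} The sharp detection threshold for $p=n^{-o(1)}$ was found in \cite{WXY23}, and the threshold for strong detection at constant average degree in \cite{Feng25}. Recent extensions concern partially observed graphs \cite{HY26} and more than two graphs \cite{AH26}. Dense subgraphs also govern how much of $\pi^*$ can be recovered \cite{DD23b,Du25,Vas26}. In the range $\alpha\in(0,1)$ these results identify thresholds to first order. For efficient tests, which we do not consider, see \cite{MWXY24}.

The function $\varrho$ was predicted by Hajek \cite{Haj90} through a distributional fixed point equation, and the prediction was proved by Anantharam and Salez \cite{AS16}. Central limit theorems for other functionals of sparse random graphs appear in \cite{JL08,Cao21,CKRZZ26}.

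\medskip
\noindent{\bf The role of the densest subgraph.} Let $H$ be the graph of edges planted in both $G$ and $\mathsf G$, and put $f_H(U)=|H[U]|-|U|/\alpha$. Du \cite{Du25} explains heuristically that the posterior favors permutations which agree with $\pi^*$ on a maximizer of $f_H$. We prove a version of this at the scale of fluctuations. Let $M$ be the maximum of $f_H$ over sets of linear size, and keep in the likelihood ratio only the permutations that agree with $\pi^*$ on linearly many vertices. We show that adding an edge to $H$ changes the logarithm of this sum by about $\log(1/p)$ times the change in $M$. The other edges, although far more numerous, contribute a smaller variance. Detection is therefore decided by whether $M$ exceeds a deterministic level.

The difficulty in analyzing $M$ is that the threshold is a point of first-order transition, where the empty set ties with a giant set. A further tie between two different giant sets could make the limit non-Gaussian. We exclude this for every $\alpha$ by reducing Hajek's equation to a curve in the plane, along which the energy can vanish only once (Lemma~\ref{lem:unique}). Section~\ref{sec:dense} treats $M$, and Section~\ref{sec:lr} treats the likelihood ratio.

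\medskip
\noindent{\bf Notation.} Graphs are identified with their edge sets, $N=\binom n2$, and whp means with probability tending to $1$. Put
\[
t=1/\alpha,\qquad t_0=(1+t)/2,\qquad t_n=\log n/\log(1/p).
\]
For a function $F$ of a graph $H$ and a pair $e$, let $\Delta_eF=F(H+e)-F(H-e)$. If the edges are independent with probabilities $r_e$, the Efron--Stein inequality and Russo's formula state that
\begin{equation}\label{eq:ES}
\Var F\le\sum_er_e(1-r_e)\E(\Delta_eF)^2,\qquad \frac{\partial}{\partial r_e}\E F=\E\Delta_eF.
\end{equation}

\section{Fluctuations of the densest subgraph}\label{sec:dense}

Throughout this section $H\sim\mathbf G(n,r)$, where $r$ is any sequence with $nr\to\lambda_*$.

\subsection{The maximal density and a local approximation}

Write $\dens(H)=\max_{U\ne\emptyset}|H[U]|/|U|$. We use the following facts from \cite{AS16} and \cite[Propositions 2.1 and 2.3]{DD23a}. Part (b) is the union bound in the proof of the latter proposition.

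\begin{proposition}\label{prop:known}
{\rm(a)} For $\lambda>1$, $\dens(\mathbf G(n,\lambda/n))\to\varrho(\lambda)$ in probability. The function $\varrho$ is an increasing bijection of $(1,\infty)$, and $\varrho(\lambda)/\lambda$ is nonincreasing.

{\rm(b)} There is $\delta>0$ such that whp every set $U$ of at most $2\delta n$ vertices of $\mathbf G(n,(\lambda_*+1)/n)$ spans at most $t_0|U|$ edges.
\end{proposition}

Fix this $\delta$. For $\lambda$ near $\lambda_*$ a densest subgraph has whp more than $2\delta n$ vertices, so sprinkling gives $\varrho(\lambda+\eps)\ge\varrho(\lambda)+\delta\eps$. Thus $\varrho$ is bi-Lipschitz near $\lambda_*$. Call a vertex set \emph{large} if it has at least $\delta n$ elements, and define
\[
f_{H,\tau}(U)=|H[U]|-\tau|U|,\qquad M_\tau(H)=\max_{U\text{ large}}f_{H,\tau}(U).
\]
We omit $\tau$ when $\tau=t$. Call $U$ \emph{$\gamma$-tight} if $f_H(U)\ge-\gamma n$. By Proposition~\ref{prop:known}, whp
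\begin{equation}\label{eq:zero}
\max_Uf_H(U)=o(n)\quad\text{and}\quad M(H)=o(n).
\end{equation}
A \emph{local rule} selects a vertex according to the isomorphism class of a ball of fixed radius around it.

\begin{lemma}\label{lem:local}
{\rm(a)} Whp $\dens(H)=\varrho(nr)+O(1/\log n)$.

{\rm(b)} For every $\gamma>0$, some local rule whp selects a large $\gamma$-tight set.
\end{lemma}
\begin{proof}
We run a first-order method on the load balancing problem, in the spirit of \cite{DCS17}. Let $\theta\in[0,1]^H$ describe a splitting of a unit mass on each edge between its two ends, and let $\partial\theta(v)$ be the mass received by $v$. For $y\in[0,1]^n$ put $\mathcal L(\theta,y)=\sum_vy_v(\partial\theta(v)-\tau)$. With $F_\tau=\max_Uf_{H,\tau}(U)$,
\begin{equation}\label{eq:gap}
\min_{\theta'}\mathcal L(\theta',y)=\int_0^1f_{H,\tau}(\{y>z\})\,\mathrm dz\le F_\tau\le\sum_v(\partial\theta(v)-\tau)_+=\max_{y'}\mathcal L(\theta,y').
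\end{equation}
Nemirovski \cite{Nem04} proved the following for a convex-concave function with $\sqrt2$-Lipschitz gradient on a product of compact convex sets in Euclidean space: $R$ steps of the projected extragradient method with step size $1/2$ give an averaged point whose duality gap is at most $\operatorname{diam}^2/R$. Our $\mathcal L$ satisfies the hypothesis for the squared norm $\sum_e\theta_e^2+\sum_v(1+\deg v)y_v^2$. Starting with all coordinates equal to $1/2$, we obtain $(\bar\theta,\bar y)$ for which the two ends of \eqref{eq:gap} differ by at most $(n+3|H|)/R$. Projections act coordinatewise, so $\partial\bar\theta(v)$ and $\bar y_v$ are determined by the isomorphism class of a ball of radius $O(R)$ around $v$.

For (a), let $\lambda=nr$ and $R=\lfloor c\log n\rfloor$ with $c$ small. For every $n'\ge n$, such a ball in $\mathbf G(n',\lambda/n')$ can be coupled with the ball in a Poisson$(\lambda)$ branching tree, with failure probability $O(n^{-1/2})$. Also $\partial\bar\theta(v)\le\deg v$. Hence $\E F_\tau/n$ changes by $O(1/\log n)$ when $n$ is replaced by $n'$, with $\lambda$ and $\tau$ held fixed. Whp
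\begin{equation}\label{eq:Fdens}
2\delta(\dens(H)-\tau)_+\le F_\tau/n\le(\dens(H)-\tau)_+,
\end{equation}
and $\Var F_\tau=O(n)$ by \eqref{eq:ES}. Letting $n'\to\infty$ shows that \eqref{eq:Fdens} also holds whp with $\varrho(\lambda)$ in place of $\dens(H)$, up to errors $O(1/\log n)$. Compare the two versions at $\tau=\varrho(\lambda)$ and at $\tau=\varrho(\lambda)-C/\log n$, with $C$ large.

For (b), we may assume $\tau=t-\gamma>t_0$. For a large constant $R$, the integral in \eqref{eq:gap} at $\bar y$ is whp at least $\delta\gamma n$. For each $z$, the law of large numbers for neighborhoods shows that $f_{H,\tau}(\{\bar y>z\})/n$ converges in $L^1$ to a constant. This constant must be positive for some $z$. The set $\{\bar y>z\}$ is then whp $\gamma$-tight, and it is large by Proposition~\ref{prop:known}(b).
\end{proof}

\subsection{The structure of near-maximizers}

The function $f_H$ is supermodular: $f_H(U\cup W)+f_H(U\cap W)-f_H(U)-f_H(W)$ is the number of edges between $U\setminus W$ and $W\setminus U$. By \eqref{eq:zero} and Proposition~\ref{prop:known}(b), the following hold whp, for fixed $\gamma>0$ or for $\gamma\to0$ slowly enough.
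\begin{itemize}
\item[(T1)] If $U,W$ are $\gamma$-tight, then $U\cup W$ and $U\cap W$ are $3\gamma$-tight, and at most $3\gamma n$ edges join $U\setminus W$ to $W\setminus U$.
\item[(T2)] A $\gamma$-tight set has either more than $2\delta n$ or at most $\gamma n/(t-t_0)$ elements.
\end{itemize}

\begin{lemma}\label{lem:intersect}
There is $\gamma_0\in(0,\delta(t-t_0)/2)$ such that whp any two large $\gamma_0$-tight sets have a large intersection.
\end{lemma}
\begin{proof}
A \emph{$k$-family} consists of $k$ large sets, no two of which have a large intersection. Let $\gamma_k(H)$ be the least $\gamma\ge0$ for which there is a $k$-family of $\gamma$-tight sets, or $\infty$ if there is no $k$-family. One edge changes $\gamma_k$ by at most $1/n$, so it is concentrated by \eqref{eq:ES}. If the lemma fails, then along a subsequence each $\gamma_k$ converges in probability to a constant, and the limit of $\gamma_2$ is $0$. By (T1) and (T2), the limit is positive for $k>1/\delta$. Let $k\ge2$ be the largest index with limit $0$.

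For each graph fix a $k$-family that maximizes $\sum_if(U_i)$ and, subject to this, $\sum_i|U_i|$. Let $(U_i)$ and $(U_i')$ be these families for $H$ and $H+e$, where $e$ is a uniform non-edge. Whp all these sets are $o(1)$-tight. By maximality of $k$, each member of either family has a large intersection with some member of the other. The large sets among the $U_i\cap U_j'$ themselves form a family of $o(1)$-tight sets, so there are at most $k$ of them. After relabeling, $U_i\cap U_j'$ is therefore large exactly when $i=j$. All intersections with different indices have size $o(n)$ by (T2). Thus $(U_i\cap U_i')$ and $(U_i\cup U_i')$ are $k$-families, and
\[
f_{H+e}(U_i\cup U_i')+f_H(U_i\cap U_i')\ge f_{H+e}(U_i')+f_H(U_i).
\]
Summing over $i$ and using the choice of the two families gives $U_i\subset U_i'$.

It follows that, with probability at least $\delta^2$, the edge $e$ joins $U_i'$ to $U_j'$ for some $i\ne j$. But given $H+e$, the edge $e$ is uniform in $H+e$. Whp only $o(n)$ edges join two such sets, by (T1) and because every set of $o(n)$ vertices meets $o(n)$ edges. This is a contradiction.
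\end{proof}

Call a set function $g$ \emph{admissible} if $|g-f_H|\le\gamma_0n/3$ everywhere. Lemma~\ref{lem:intersect} lets us apply the comparison argument of Topkis \cite{Top78} despite the size constraint. In the next lemma all maxima are over large sets.

\begin{lemma}\label{lem:compare}
Whp the following hold for all admissible supermodular $g,g'$. Every maximizer of $g$ has more than $2\delta n$ elements, and there is a smallest maximizer $U(g)$. If $g'-g$ is nondecreasing, then $U(g)\subset U(g')$, and
\[
\max(g+\phi)-\max g\le\max(g'+\phi)-\max g'
\]
for every nondecreasing $\phi$ such that $g+\phi$ is admissible.
\end{lemma}
\begin{proof}
Maximizers of admissible functions are $\gamma_0$-tight. So they have more than $2\delta n$ elements, and any two have a large intersection. When $g'-g$ is nondecreasing,
\[
g(U\cap U')+g'(U\cup U')\ge g(U)+g'(U').
\]
Let $U'$ maximize $g'$. If $U$ maximizes $g$, then so does $U\cap U'$, which gives the existence and monotonicity of $U(g)$. For the last claim let $U$ maximize $g+\phi$, and add $\phi(U\cup U')\ge\phi(U)$.
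\end{proof}

The same comparisons hold, with no admissibility assumption, for maxima over all subsets of a finite set.

\subsection{The fixed point equation}

For $j\ge0$ let $x_j=1-(tj-\lfloor tj\rfloor)\in(0,1]$. Given a nonnegative sequence $\nu=(\nu_j)_{j\ge0}$ with $|\nu|=\sum_j\nu_j<\infty$, take independent $K_j\sim\operatorname{Poisson}(\nu_j)$ and put
\[
S=\sum_jx_jK_j,\qquad D=\sum_jK_j,\qquad \zeta=1+\sum_jjK_j.
\]
We call $(\lambda,\nu)$ a \emph{solution} if $\nu_0>0$ and
\begin{equation}\label{eq:fixed}
\nu_0=\lambda\P[S>t],\qquad \nu_j=\lambda\P[t-1<S\le t,\ \zeta=j]\quad(j\ge1).
\end{equation}
Its \emph{energy} is $\E[(D/2-t)\one_{S>t}]$. On the last event in \eqref{eq:fixed} we have $S-t+1=x_j$, since both sides lie in $(0,1]$ and agree modulo $1$. So \eqref{eq:fixed} is Hajek's equation for $\xi=\min\{1,(S-t+1)_+\}$, with an extra label $j$. This label will be the size of a finite set of vertices.

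\begin{lemma}\label{lem:unique}
{\rm(a)} At most one solution has energy zero.

{\rm(b)} Any sequence of solutions with $\lambda\to\lambda_*$ and $\nu_0$ bounded away from $0$ has a subsequence converging to a solution in $\mathbb R\times\ell^1$.
\end{lemma}
\begin{proof}
Put $a=\nu_0$ and $w=\lambda e^{-|\nu|}a^{t-1}$. We regard $S$ and $\zeta$ also as functions of a finitely supported integer sequence $\mathbf k$. Define numbers depending only on $t$ by
\[
c_0=1,\qquad c_j=\sum_{\mathbf k:\ t-1<S\le t,\ \zeta=j}c(\mathbf k),\qquad\text{where } c(\mathbf k)=\prod_i\frac{c_i^{k_i}}{k_i!}.
\]
The sum is finite and involves only $c_i$ with $i<j$. By induction, the equations for $j\ge1$ in \eqref{eq:fixed} are equivalent to
\begin{equation}\label{eq:param}
\nu_j=c_jw^ja^{x_j}.
\end{equation}
The equation for $j=0$ then becomes
\[
\Gamma(w,a):=\sum_{\mathbf k:\ S>t}c(\mathbf k)\,w^{\zeta}a^{S-t}=1.
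\]
In (b), both $a$ and $w$ stay in a compact subset of $(0,\infty)$, and $\sum_jc_jw^j$ stays bounded, because $|\nu|\le\lambda$. Pass to a subsequence on which $a$ converges and $w$ is monotone. Monotone or dominated convergence in \eqref{eq:param} gives convergence in $\ell^1$. The right sides of \eqref{eq:fixed}, and also the energy, are continuous on $\ell^1$. This proves (b).

For (a), suppose that two distinct solutions have energy zero. Since $\Gamma$ is strictly increasing in each variable, we may label their parameters so that $w_0<w_1$ and $a_0>a_1$. As $\sum_jc_jw_1^j<\infty$, the function $\Gamma$ is finite and continuous for $w\le w_1$, and smooth for $w<w_1$. Hence $\Gamma=1$ defines a continuous curve $a(w)$ on $[w_0,w_1]$, smooth on $[w_0,w_1)$. Each point of it gives a solution, through \eqref{eq:param} and $\lambda=wa^{1-t}e^{|\nu|}$.

Let $d=\frac12\E[D\mid S>t]$, so that the energy vanishes exactly when $d=t$. Since $\E[K_i;S>t]=\nu_i\P[S+x_i>t]$, equation \eqref{eq:fixed} gives
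\begin{equation}\label{eq:Ki}
\E[K_i\mid S>t]=\frac1a\sum_{j:\ x_i+x_j>1}\nu_i\nu_j,\qquad 2d=\sum_{i,j:\ x_i+x_j>1}c_ic_jw^{i+j}a^{x_i+x_j-1}.
\end{equation}
Let $A>0$ and $B\ge0$ be the averages of $x_i+x_j-1$ and of $i+j$, weighted by the terms of the last sum. By \eqref{eq:Ki}, on the curve
\[
\frac{\partial\log\Gamma}{\partial\log w}=\E[\zeta\mid S>t]=1+dB,\qquad
\frac{\partial\log\Gamma}{\partial\log a}=\E[S-t\mid S>t]=dA+d-t>0.
\]
The derivative of $\log d$ with respect to $\log w$ along the curve is therefore
\[
B-A\,\frac{1+dB}{dA+d-t}=\frac{B(d-t)-A}{dA+d-t}.
\]
This is strictly negative whenever $d\le t$. As $d(w_0)=t$, the function $d$ is strictly decreasing on $[w_0,w_1]$, which contradicts $d(w_1)=t$.
\end{proof}

Let $H+o$ be obtained from $H$ by adding a vertex $o$, joined to each old vertex independently with the edge probability of $H$.

\begin{proposition}\label{prop:cavity}
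There is a solution of energy zero, and it has $\lambda=\lambda_*$. Let $S$ and $\xi$ correspond to it, and let $\xi'$ be an independent copy of $\xi$. For a uniform pair $e$, the conditional laws given $H$ of $\Delta_eM$ and of $M(H+o)-M(H)$ converge weakly, in probability, to the laws of $(\xi+\xi'-1)_+$ and $(S-t)_+$.
\end{proposition}

With these variables we define
\begin{equation}\label{eq:sigma}
\mathbf m=\tfrac12\E(\xi+\xi'-1)_+,\qquad
\mathbf v=\Var\big((S-t)_+\big)-\tfrac{\lambda_*}2\E(\xi+\xi'-1)_+^2,\qquad
\sigma=\frac{\sqrt{\mathbf v}}{\mathbf m}.
\end{equation}
Here $\mathbf m>0$ because $\nu_0>0$. Positivity of $\mathbf v$ is part of Theorem~\ref{thm:clt}.

\begin{proof}[Proof of Proposition~\ref{prop:cavity}]
Fix a small $\eps>0$. Let $\lambda$ be uniform on $[\lambda_*+\eps,\lambda_*+2\eps]$, or on $[\lambda_*-2\eps,\lambda_*-\eps]$, and let $H'\sim\mathbf G(n,\lambda/n)$. Realize $H$ and $H'$ in one random graph process $(H_m)$, in which edges arrive one at a time. All set functions below are then whp admissible. Write $f=f_{H'}$, $U^*=U(f)$ and $\one_v(W)=\one_{v\in W}$.

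{\bf Step 1: bounded response.} Fix $k$, take independent uniform vertices $v_1,\dots,v_k$, and let $\bar U=U(f+\sum_i\one_{v_i})\supset U^*$. We claim that $|\bar U\setminus U^*|$ is bounded in probability. By Lemma~\ref{lem:compare}, $U(f_{H_m})$ increases with $m$ in the relevant range. So there are at most $kn/R$ values of $m$ at which the next $k$ edges enlarge it by more than $R$. Now $H'=H_m$ for an index $m$ independent of the process, and each value of $m$ has probability $O(1/(\eps n))$. Thus adding $k$ uniform edges $v_iz_i$ enlarges $U^*$ by more than $R$ with probability $O(k/(\eps R))+o(1)$. Given $H'$ and the $v_i$, all $z_i$ lie in $U^*$ with probability at least $\delta^k$, and then the enlarged set is $\bar U$. The claim follows.

{\bf Step 2: types.} Call $v$ \emph{alive} if $v\in U(f+\one_v)$. In that case let $C_v=U(f+\one_v)\setminus U^*$, and call $j=|C_v|$ the \emph{type} of $v$. Type $0$ means $v\in U^*$. The cost $f(U^*)-f(U^*\cup C_v)$ lies in $[0,1)$, by minimality of $U(f+\one_v)$, and is congruent to $tj$ modulo $1$. So it equals $1-x_j$. Put $x(v)=x_j$, and put $x(v)=0$ if $v$ is not alive.

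On sets $W$ between $U^*$ and $\bar U$, the function $f(W)-f(U^*)$ is additive over the components of $H'[\bar U\setminus U^*]$. The distances between the $v_i$ tend to infinity, so by Step 1 whp no component contains two of them. Optimizing separately in each component shows that the components are exactly the nonempty sets $C_{v_i}$.

Suppose that $g$ is supermodular and that $g-f$ and $f+\sum_i\one_{v_i}-g$ are nondecreasing. Then $U^*\subset U(g)\subset\bar U$, so $U(g)$ can be computed from this decomposition. Taking $g=f+\one_{v_1}\one_{v_2}$ gives, whp,
\begin{equation}\label{eq:edgegain}
\Delta_{v_1v_2}M(H')=(x(v_1)+x(v_2)-1)_+.
\end{equation}
Next let $\mathcal N$ be the neighborhood of a new vertex $o$, and let $\hat S=\sum_{v\in\mathcal N}x(v)$. Optimizing $f_{H'+o}+h\one_o$, for $h\in\{0,1\}$, over the membership of $o$ leaves $g(W)=f(W)+(|W\cap\mathcal N|-t+h)_+$. The extra vertex does not affect the size constraint, because maximizers have more than $2\delta n$ elements. We conclude that whp:
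\begin{itemize}
\item $M(H'+o)-M(H')=(\hat S-t)_+$;
\item if $\hat S>t$, then $o$ has type $0$ in $H'+o$, and its neighbors in the smallest maximizer are its alive neighbors;
\item if $t-1<\hat S\le t$, then the type of $o$ is $1$ plus the sum of the types of its alive neighbors;
\item if $\hat S\le t-1$, then $o$ is not alive.
\end{itemize}
Including one more uniform vertex among the $v_i$ shows that whp its status and type are the same in $H'$ and $H'+o$.

{\bf Step 3: the limit.} Let $\hat\nu_j$ be $\lambda$ times the fraction of vertices of type $j$, and let $X=(\lambda,\hat\nu,M/n)$. By Step 1 the laws of $X(H')$ are tight in $\mathbb R\times\ell^1\times\mathbb R$. By Step 2, $X(H'+o)-X(H')\to0$ in probability. Since $H'+o$ is exchangeable, for bounded continuous $\phi$ we have
\[
\E\big[\hat\nu_j(H'+o)\,\phi(X(H'+o))\big]=\E\big[\lambda\one_{\{o\text{ has type }j\}}\,\phi(X(H'+o))\big].
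\]
Given $\lambda$ and $H'$, the numbers of neighbors of $o$ of each type are within $o(1)$ in total variation of independent Poisson$(\hat\nu_j)$ variables. As $\phi$ is arbitrary, every subsequential limit of $X(H')$ satisfies \eqref{eq:fixed} almost surely. Also, $M$ is the sum over the smallest maximizer of half the internal degree minus $t$. The same argument therefore identifies the third coordinate of the limit with the energy.

The limit has $\nu_0\ge2\delta$, and its energy is $O(\eps)$ by \eqref{eq:zero}. Let $\eps\to0$. Lemma~\ref{lem:unique} shows that there is a solution of energy zero with $\lambda=\lambda_*$, and that all these limits approach it uniformly.

Finally, whp $H$ lies between the graphs $H'$ for the two choices of the interval, and the neighborhoods of $o$ can be nested likewise. By Lemma~\ref{lem:compare}, each of the two increments for $H$ lies between the corresponding increments for these graphs. Now \eqref{eq:edgegain} and the first item of Step 2 finish the proof.
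\end{proof}

\subsection{Locality and the central limit theorem}

Let $B_R(e)$ be the set of vertices within distance $R$ in $H$ of an end of $e$. For $U\subset[n]$ define
\[
\Delta^R_{e,\tau}(U)=\max_Wf_{H+e,\tau}(W)-\max_Wf_{H-e,\tau}(W),
\]
where $W$ ranges over the sets that agree with $U$ outside $B_R(e)$. This depends only on the restrictions of $H$ and $U$ to $B_{R+1}(e)$. By the remark after Lemma~\ref{lem:compare}, it is nondecreasing in $U$ and nonincreasing in $\tau$.

A \emph{random pair} will mean either a uniform edge or a uniform non-edge of $H$. The laws of $(H-e,e)$ under these two choices differ by $o(1)$ in total variation.

\begin{proposition}\label{prop:locality}
For every $\eps>0$ there are $R$ and $\gamma>0$ with the following property. Let $e$ be a random pair. Let $U$ be a random set, conditionally independent of $e$ given $H$, that is whp large and $\gamma$-tight. Then
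\[
\P\big[|\Delta_e^R(U)-\Delta_eM|>\eps\big]\le\eps+o(1).
\]
\end{proposition}
\begin{proof}
First let $\eta=\eta_n\downarrow0$, and let $H'\sim\mathbf G(n,\lambda/n)$ with $\lambda$ uniform on $[nr,nr+\sqrt\eta]$. Then
\[
\E\Delta_eM_{t-2\eta}(H)\le\E\Delta_eM_{t-2\eta}(H')+o(1)=\E\Delta_eM(H')+O(\sqrt\eta)+o(1)=2\mathbf m+o(1).
\]
The first step is Lemma~\ref{lem:compare} and the last is Proposition~\ref{prop:cavity}. The middle step follows by integrating Russo's formula over $\lambda$ and using $|M_{t-2\eta}-M|\le2\eta n$. In the same way $\E\Delta_eM_{t+2\eta}(H)\ge2\mathbf m-o(1)$. The sequence $\eta_n$ was arbitrary, so we can fix a small constant $\eta>0$ such that
\begin{equation}\label{eq:taucont}
\P\big[\Delta_eM_{t-2\eta}-\Delta_eM_{t+2\eta}>\eps\big]\le\eps/2+o(1).
\end{equation}

Let $R=\lceil1/\eta\rceil$ and $U_\tau=U(f_{H,\tau})$. The function $\tau\mapsto\Delta_eM_\tau$ takes values in $[0,1]$ and is piecewise linear with slope $-|C_\tau|$, where $C_\tau=U(f_{H+e,\tau})\setminus U(f_{H-e,\tau})$. So each of the intervals $[t-2\eta,t-\eta]$ and $[t+\eta,t+2\eta]$ contains a $\tau$ with $|C_\tau|\le R$. Every component of $H[C_\tau]$ contains an end of $e$, since otherwise its removal would leave a smaller maximizer for $H+e$. For such $\tau$ we thus have $C_\tau\subset B_R(e)$. Also $|B_R(e)|\le\delta n$ whp, so $\Delta^R_{e,\tau}(U_\tau)=\Delta_eM_\tau$. Monotonicity now gives
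\begin{equation}\label{eq:sandwich}
\Delta_eM_{t+2\eta}\le\Delta^R_e(U)\le\Delta_eM_{t-2\eta},
\end{equation}
provided that $B_{R+1}(e)$ misses the set $X=(U_{t+\eta}\setminus U)\cup(U\setminus U_{t-\eta})$.

Take $\gamma\le\gamma_0$, so that $U_{t+\eta}\cap U$ is large. Optimality of $U_{t+\eta}$, supermodularity and \eqref{eq:zero} give
\[
\eta|U_{t+\eta}\setminus U|\le f_H(U_{t+\eta})-f_H(U_{t+\eta}\cap U)\le f_H(U_{t+\eta}\cup U)-f_H(U)\le2\gamma n.
\]
Exchanging unions and intersections gives $\eta|U\setminus U_{t-\eta}|\le2\gamma n$. The numbers of vertices and edges in a ball of fixed radius have bounded second moments. By Cauchy--Schwarz, $B_{R+1}(e)$ therefore meets $X$ with probability $O_R(\sqrt{\gamma/\eta})+o(1)$. This is below $\eps/2$ for small $\gamma$. Since $\Delta_eM$ also lies between the two ends of \eqref{eq:sandwich}, the claim follows from \eqref{eq:taucont}.
\end{proof}

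\begin{thm}\label{thm:clt}
We have $\mathbf v>0$, and $(M-\E M)/\sqrt n$ converges in law to $\mathcal N(0,\mathbf v)$.
\end{thm}
\begin{proof}
Expand $M=\sum_F\hat M(F)\chi_F$ in the orthonormal basis $\chi_F=\prod_{e\in F}(H_e-r)/\sqrt{r(1-r)}$, indexed by edge sets $F$. Let $v(F)$ be the number of vertices covered by $F$, and let $\mathfrak T_K$ be the set of trees with between $1$ and $K$ edges. We first show that
\begin{equation}\label{eq:trees}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{F\notin\mathfrak T_K}|F|\,\hat M(F)^2=0.
\end{equation}
Fix a pair $e$. The sum equals $Nr(1-r)\|\Pi_K\Delta_eM\|_2^2$, where $\Pi_K$ projects onto the span of the $\chi_{F-e}$ with $e\in F\notin\mathfrak T_K$. Apply Proposition~\ref{prop:locality} to the set from Lemma~\ref{lem:local}(b). It shows that $\Delta_eM$ is approximated in $L^2$, to any accuracy, by a bounded function of a ball of fixed radius around $e$. Such a ball is whp a tree, and its size is bounded in probability. So it suffices to prove $\lim_K\limsup_n\|\Pi_Kg\|_2=0$ when $g$ is the indicator that the edges of $H+e$ meeting $B_R(e)$ form a copy of a fixed tree with marked edge $e$.

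A pair can influence $g$ only if it meets $B_R(e)$. Hence $\sum_F|F|\hat g(F)^2=O(1)$, and sets with at least $K$ edges contribute $O(1/K)$ to $\|g\|_2^2$. Now let $F\ni e$ have at most $K$ edges, $c$ components and cycle rank $\beta=|F|-v(F)+c$. Write $g$ as a sum over the possible copies $T$ of the tree. Each term prescribes that the edges of $T-e$ are present and that certain other pairs meeting $T$ are absent. It contributes to $\hat g(F-e)$ only if $T\cup F$ is connected, and then by at most $r^{|T\setminus F|+(|F|-1)/2}$ in absolute value. There are $O(n^i)$ copies with $i$ vertices outside $F$, and for these $|T\cup F|\ge v(F)+i-1+\beta$. Thus
\[
|\hat g(F-e)|=O\big(n^{2-v(F)-\beta+(|F|-1)/2}\big).
\]
The $O(n^{v(F)-2})$ sets of the same shape as $F$ contribute $O(n^{1-c-\beta})$ to $\|g\|_2^2$. This is $O(1/n)$ unless $F$ is a tree, which proves \eqref{eq:trees}.

For finitely many non-isomorphic trees $T$, the sums $\sum_{F\cong T}\chi_F$, scaled to variance $1$, converge jointly to independent standard normal variables when $nr$ tends to a positive constant (Janson \cite{Jan94}; see also \cite[Section 6.4]{JLR00}). By \eqref{eq:trees} and $\Var M=O(n)$, it remains to find the limit of $\Var M/n$. Proposition~\ref{prop:cavity} gives
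\begin{align*}
\frac1n\sum_F|F|\hat M(F)^2&=\frac{Nr(1-r)}n\,\E(\Delta_eM)^2\to\frac{\lambda_*}2\E(\xi+\xi'-1)_+^2,\\
\frac1n\sum_Fv(F)\hat M(F)^2&=\E\Var\big(M\mid H[\{1,\dots,n-1\}]\big)\to\Var\big((S-t)_+\big).
\end{align*}
The second line uses uniform integrability: the edges at a vertex change $M$ by at most its degree. A tree has $v(F)-|F|=1$, and always $v(F)\le2|F|$. Subtracting the two lines and using \eqref{eq:trees} gives $\Var M/n\to\mathbf v$. Single edges alone contribute $2\lambda_*\mathbf m^2>0$ to this limit.
\end{proof}

\section{The likelihood ratio in the critical window}\label{sec:lr}

Write $\lambda=nps^2$ and $q=ps$. We assume $\lambda\to\lambda_*$, so that $s^2=n^{\alpha-1+o(1)}$. Set
\[
r=\frac{ps^2(1-p)}{1-2q+ps^2}\le ps^2,\qquad q_0=\frac{q(1-s)}{1-q}\le q.
\]
Then $(1-r)(1-q_0)=1-q$ and $(1-r)(1-q_0)^2=1-2q+ps^2$. So under $\operatorname{H}_1$ we may take
\[
G=H\cup G^0,\qquad\mathsf G=\pi^*(H)\cup\mathsf G^0,
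\]
with independent $H\sim\mathbf G(n,r)$ and \emph{noise graphs} $G^0,\mathsf G^0\sim\mathbf G(n,q_0)$. As $nr=\lambda+O(p)$, Section~\ref{sec:dense} applies to $H$. The likelihood ratio is
\begin{equation}\label{eq:L}
L=\frac{\mathrm d\mathsf Q}{\mathrm d\mathsf P}=\frac1{n!}\sum_\pi L_\pi,\qquad
L_\pi=\prod_e\Big(1+\frac{1-p}p\cdot\frac{G_e-q}{1-q}\cdot\frac{\mathsf G_{\pi e}-q}{1-q}\Big).
\end{equation}
Since $L$ is invariant under relabeling $\mathsf G$, we let $\P$ and $\E$ refer to the model with $\pi^*=\mathrm{id}$. In terms of the intersection graph $\mathcal H_\pi=\{e\in G:\pi e\in\mathsf G\}$,
\begin{equation}\label{eq:Theta}
L_\pi=\Theta\,e^{b|\mathcal H_\pi|},\qquad e^b=\frac{1-2q+ps^2}{p(1-s)^2},\qquad
\Theta=(1-r)^{-N}\Big(\frac{(1-s)(1-r)}{1-q}\Big)^{|G|+|\mathsf G|}.
\end{equation}
Here $0\le b-\log(1/p)=O(s)$. We always have $\Theta\le e^{O(n)}$, and whp $\Theta\ge e^{-O(n)}$.

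\subsection{Truncated moments}

Let $\mathcal J_\pi$ be the union of those orbits of $\pi$ on pairs that lie entirely in $H$. The next lemma is a variant of \cite[Proposition 3]{WXY23} and \cite[Lemma 3.1]{DD23a}. Feng \cite{Feng25} used the resulting sum over unlabeled graphs in the case of forests.

\begin{lemma}\label{lem:orbit}
For all $p,s\in(0,1)$ and every family $\mathfrak F$ of edge sets closed under isomorphism,
\[
\frac1{n!}\sum_\pi\E[L_\pi;\mathcal J_\pi\in\mathfrak F]\le\sum_{[J]\subset\mathfrak F}s^{2|J|},
\]
where the last sum is over isomorphism classes.
\end{lemma}
\begin{proof}
Let $\psi_e=(H_e-r)/(1-r)$ and $\kappa=(1-p)/p$. Then $\E[L_\pi\mid H]=\prod_e(1+\kappa\psi_e\psi_{\pi e})$. The factors are nonnegative, and different orbits are independent. As $\E\psi_e=0$, the product over an orbit of length $k$ has mean $1+(\kappa r/(1-r))^k$. This is at most $1+(r/p)^k$ because $r\le p$. The event that the orbit lies in $H$ contributes exactly $(r/p)^k\le s^{2k}$, so its complement contributes at most $1$. Thus $\E[L_\pi;\mathcal J_\pi=J]\le s^{2|J|}\one_{\pi J=J}$. For each isomorphism class there are exactly $n!$ pairs $(J,\pi)$ with $\pi J=J$.
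\end{proof}

\begin{lemma}\label{lem:count}
Let $\mathfrak F$ consist of the nonempty edge sets in which every component either has edge-vertex ratio at most $t_0$, or has more than $2\delta n$ vertices and ratio at most $t_n-C/\log n$. If $C$ is a large constant, then $\sum_{[J]\subset\mathfrak F}s^{2|J|}=o(1)$.
\end{lemma}
\begin{proof}
The sum is at most $\prod(1-s^{2|J|})^{-1}-1$, with the product over connected classes. So it suffices to sum over connected $J$. There are at most $4^v$ unlabeled trees on $v$ vertices, so trees contribute $O(s^2)$. By choosing a spanning tree first, the number of connected classes with $v$ vertices and $k\ge v$ edges is at most
\[
4^v\frac{(v^2/2)^{k-v+1}}{(k-v+1)!}\le v\,7^vn^{k-v}.
\]
Those with $v\le k\le\tau v$ therefore contribute at most $\tau v^2\big(7(\lambda/p)^\tau/n\big)^v$. The base of this power is $o(1)$ for $\tau=t_0$, and at most $1/2$ for $\tau=t_n-C/\log n$. Sum over $v\ge3$ in the first case and over $v>2\delta n$ in the second.
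\end{proof}

In the window we must also allow subgraphs of $H$ outside $\mathfrak F$. Let $\mathcal G$ be the event that $H$ has the property in Proposition~\ref{prop:known}(b) and that $\max_Uf_H(U)\le\eps_nn$. Here $\eps_n\to0$ slowly enough that $\mathcal G$ holds whp. Let $\Fix\pi$ be the set of fixed points of $\pi$, and define
\[
\mathcal X_\pi=\{e\in\mathcal H_\pi:\ e\not\subset\Fix\pi,\text{ and }e\in H\text{ or }\pi e\in H\}.
\]

\begin{lemma}\label{lem:tilt}
For every $\gamma>0$ there is $c>0$ such that, for large $n$,
\[
\frac1{n!}\sum_\pi\E\big[L_\pi;\ \mathcal G\cap\{f_H(\Fix\pi)<-\gamma n\text{ or }|\mathcal X_\pi|>\gamma n\}\big]\le n^{-cn}.
\]
\end{lemma}
\begin{proof}
Since $s=n^{-\Omega(1)}$ and $f_H\le\eps_nn$ on $\mathcal G$, it suffices to prove
\begin{equation}\label{eq:tilt}
\frac1{n!}\sum_\pi\E\big[L_\pi\,s^{-|\mathcal X_\pi|}\,n^{-\alpha f_H(\Fix\pi)/2};\mathcal G\big]\le n^{o(n)}.
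\end{equation}
Fix $\pi$, and a value $J$ that $\mathcal J_\pi$ can take on $\mathcal G$. Then $|J|=O(n)$ and $f_H(\Fix\pi)=f_J(\Fix\pi)$. Let $J'$ consist of the edges of $J$ not contained in $\Fix\pi$. We claim that
\begin{equation}\label{eq:runs}
\E[L_\pi s^{-|\mathcal X_\pi|};\mathcal J_\pi=J]\le e^{O(n)}s^{2|J|-|J'|}.
\end{equation}
Use \eqref{eq:Theta} and first average over the noise. A pair $e\notin J$ gives a factor at most $1+q^2e^b=1+O(1/n)$ if neither $e$ nor $\pi e$ is in $H$. The factor is at most $1+qe^b/s\le3$ if exactly one is, and is $e^b/s$ if both are. On orbits outside $J$, the edges of $H$ form runs of consecutive pairs. Including its probability, a run of length $l$ has weight at most $9r^l(e^b/s)^{l-1}$. These weights sum to $O(1/n)$ because $re^b/s=O(s)$. Each pair starts at most one run, so the orbits outside $J$ contribute at most $(1+O(1/n))^N=e^{O(n)}$. The edges of $J$ contribute $(re^b)^{|J|}s^{-|J'|}$. This proves \eqref{eq:runs}.

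Call a pair \emph{special} if some power of $\pi$ exchanges its ends. There are at most $n/2$ special pairs. Let $y_v$ be the reciprocal of the length of the cycle of $\pi$ through $v$, so that $c(\pi)=\sum_vy_v$ is the number of cycles. The orbit of a non-special pair $uv$ has length at least $1/\min(y_u,y_v)$. Hence the number $m(J)$ of non-special orbits in $J$ satisfies
\[
m(J)-t\,c(\pi)\le\sum_{uv\in J}\min(y_u,y_v)-t\sum_vy_v=\int_0^1f_J(\{y>z\})\,\mathrm dz\le\tfrac12f_J(\Fix\pi)+\eps_nn,
\]
because $\{y>z\}=\Fix\pi$ for $1/2\le z<1$. Also $|J|-|J'|/2\ge m(J)$. Therefore
\[
s^{2|J|-|J'|}\,n^{-\alpha f_J(\Fix\pi)/2}\le n^{(\alpha-1)m(J)-\alpha(m(J)-t\,c(\pi))+o(n)}=n^{c(\pi)-m(J)+o(n)}.
\]
Finally $\sum_Jn^{-m(J)}\le2^n(1+1/n)^N$ and $\frac1{n!}\sum_\pi n^{c(\pi)}=\binom{2n-1}n$. Both are $e^{O(n)}$, which proves \eqref{eq:tilt}.
\end{proof}

\subsection{Permutations far from the true matching}

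Call $\pi$ \emph{near} if it agrees with $\pi^*$ on a large set, and \emph{far} otherwise. Split the sum in \eqref{eq:L} accordingly as $L=\Ln+\Lf$. The test $\{L>n\}$ gives
\begin{equation}\label{eq:test}
\TV(\mathsf P,\mathsf Q)\ge\P[\Ln>n]-1/n.
\end{equation}
For the converse we need a second moment bound that remains sharp on events whose probability does not tend to $1$.

\begin{proposition}\label{prop:far}
{\rm(a)} $\E[\Lf;\mathcal G]\le1+o(1)$.

{\rm(b)} Let $\mathcal A$ be an event determined by the isomorphism class of $H$, with $\P[\mathcal A\cap\{\Ln>1/n\}]\to0$. Then $L\ge\P[\mathcal A]-o(1)$ whp under $\mathsf P$. In particular $\TV(\mathsf P,\mathsf Q)\le1-\P[\mathcal A]+o(1)$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:orbit} and~\ref{lem:count}, the terms in which every component of $\mathcal J_\pi$ has ratio at most $t_0$ contribute at most $1+o(1)$. In every other term, $|\mathcal J_\pi|>2t_0\delta n$ on $\mathcal G$. For far $\pi$ at most $t_0\delta n$ of these edges lie in $\Fix\pi$, so $|\mathcal X_\pi|>\delta n$. Lemma~\ref{lem:tilt} now gives (a).

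For (b), we may assume $\mathcal A\subset\mathcal G$. Let $H'$ be an independent copy of $H$, and define $\psi'$ from $H'$ as in Lemma~\ref{lem:orbit}. For permutations $\varphi$ put
\[
k_\varphi=\prod_e\Big(1+\frac{1-q}q\,\psi_e\psi'_{\varphi e}\Big),\qquad
K=\frac1{n!^2}\sum_\varphi\sum_{\pi\text{ far}}k_\varphi k_{\varphi\pi}.
\]
Given $H$, the density of $G$ with respect to $\mathbf G(n,q)$ is $\Lambda_H(G)=\prod_e(1+\psi_e(G_e-q)/q)$, and $\E_{\mathsf P}[\Lambda_H\Lambda_{H'}]=k_{\mathrm{id}}$. For an isomorphism-invariant event $\mathcal B$, let
\[
L_\pi^{\mathcal B}=\E_{H'}\big[\one_{\mathcal B}(H')\Lambda_{H'}(G)\Lambda_{\pi H'}(\mathsf G)\big]\le L_\pi,
\]
with equality when $\mathcal B$ is the whole space. Integrating over $G$ and $\mathsf G$, and then relabeling $H'$ uniformly, gives
\begin{equation}\label{eq:kernel}
\frac1{n!}\sum_{\pi\text{ far}}\E[L_\pi^{\mathcal B};\mathcal A]=\E[\one_{\mathcal A}(H)\one_{\mathcal B}(H')K].
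\end{equation}
The same identity holds with $\mathcal G$ in place of $\mathcal A$, so (a) gives $\E[\one_{\mathcal G}(H)K]\le1+o(1)$.

We next show that $K\ge1-o(1)$ whp. By \eqref{eq:L}, $k_\varphi$ is the function $L_\varphi$ of an auxiliary correlated model with parameters $(q,r/q)$ in place of $(p,s)$. Here $r/q\le s$, and the planted graph has edge probability at most $rs=o(1/n)$, so it is whp a forest. Let $k'_\varphi\le k_\varphi$ be the density restricted to this event, and let $k'$ be its average over $\varphi$. Then $\E k'\to1$. Apply Lemmas~\ref{lem:orbit} and~\ref{lem:count} to the nonempty forests, and recall that the empty graph contributes at most $1$ for each $\pi$. For any set $\mathcal S$ of permutations this gives
\[
\frac1{n!^2}\sum_\varphi\sum_{\pi\in\mathcal S}\E[k'_\varphi k'_{\varphi\pi}]\le\frac{|\mathcal S|}{n!}+o(1).
\]
Taking all permutations shows that $k'\to1$ in $L^2$. Taking the near ones, which have proportion $o(1)$, shows that $K\ge k'^2-o(1)$ whp. Together with the bound on its mean, this proves $\one_{\mathcal G}(H)K\to1$ in $L^1$. So for $\mathcal B=\mathcal A$, both sides of \eqref{eq:kernel} equal $\P[\mathcal A]^2+o(1)$.

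Let $\mathcal A'=\mathcal A\cap\{\Ln\le1/n\}$. Let $L'$ be the $\mathsf P$-density of the law of $(G,\mathsf G)$ restricted to $\mathcal A'$, with $\pi^*$ uniform. Then $L'\le\frac1{n!}\sum_\pi L_\pi^{\mathcal A}\le L$ and $\E_{\mathsf P}L'=\P[\mathcal A]-o(1)$. Moreover,
\[
\E_{\mathsf P}L'^2=\E[L';\mathcal A']\le\frac1n+\frac1{n!}\sum_{\pi\text{ far}}\E[L_\pi^{\mathcal A};\mathcal A]=\P[\mathcal A]^2+o(1).
\]
Thus $L'-\P[\mathcal A]\to0$ in $L^2(\mathsf P)$. The last claim follows from $1-\TV=\E_{\mathsf P}\min(1,L)$.
\end{proof}

\subsection{Permutations near the true matching}

Let $Z=\sum_{\pi\text{ near}}e^{b|\mathcal H_\pi|}$ and $Y=\log\Ln=\log Z+\log\Theta-\log n!$. Let $\mu(\pi)=e^{b|\mathcal H_\pi|}/Z$ be the corresponding measure on near permutations. Below, $\Delta_e$ acts on $H$ with the noise held fixed, so $0\le\Delta_e\log Z\le2b$. We first show that the noise contributes little.

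\begin{lemma}\label{lem:noise}
For every isomorphism-invariant function $F$ of $H$,
\[
\Var(Y-F)\le O(n)\big(1+\E(\Delta_e\log Z-\Delta_eF)^2\big).
\]
With $n$ and $p$ fixed, $\frac{\mathrm d}{\mathrm d\lambda}\E Y=(\frac12+o(1))\,n\,\E\Delta_e\log Z+O(n)$.
\end{lemma}
\begin{proof}
Adding a pair $e\notin G$ to $G^0$ increases $\log Z$ by $\log(1+z_e)$, where $z_e=(e^b-1)\mu(\pi e\in\mathsf G)$. Adding a pair of $H$ to $G^0$ has no effect. We have $\sum_ez_e\le e^b|\mathsf G|$, and both $\log(1+z)$ and its square are at most $z$. So $G^0$ contributes at most $q_0e^bNq=O(n)$ to the variance bound in \eqref{eq:ES}. As $\mathrm dq_0/\mathrm d\lambda=O(q)$, it also contributes $O(n)$ to the derivative. The same holds for $\mathsf G^0$.

Next, $\mathrm db/\mathrm d\lambda=O(s)$ and $0\le\partial_b\log Z\le|G|$, where $s\,\E|G|=O(n)$. By \eqref{eq:Theta}, the variance of $\log\Theta$ and the derivative of its mean are $O(n)$. What remains is the contribution of $H$ in \eqref{eq:ES}, with $\mathrm dr/\mathrm d\lambda=(1+o(1))/n$.
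\end{proof}

In particular,
\begin{equation}\label{eq:crude}
\Var Y=O(nb^2),\qquad\frac{\mathrm d}{\mathrm d\lambda}\E Y=O(nb).
\end{equation}

\begin{proposition}\label{prop:increment}
If $\E Y=o(n)$, then $b^{-1}\Delta_e\log Z-\Delta_eM\to0$ in $L^2$.
\end{proposition}
\begin{proof}
Let $e$ be a random pair. Let $\tilde H$ be $H$ with the status of $e$ reversed, and let $\tilde Z$ be the resulting value of $Z$. We show that for every $\eps>0$, with probability at least $1-3\eps-o(1)$,
\begin{equation}\label{eq:onesided}
\log\tilde Z-\log Z\ge b\,\big(M(\tilde H)-M(H)-2\eps\big).
\end{equation}
For a non-edge this bounds $b^{-1}\Delta_e\log Z-\Delta_eM$ from below, and for an edge it bounds it from above. This variable is bounded and has asymptotically the same law in both cases, so \eqref{eq:onesided} suffices.

{\bf Step 1: typical permutations.} By \eqref{eq:crude} and Proposition~\ref{prop:far}(a), whp $\Ln\ge e^{-o(n)}$ and $L/\Ln\le e^{o(n)}$. Let $\pi\sim\mu$. By Lemma~\ref{lem:tilt}, whp $\Fix\pi$ is $o(1)$-tight and $|\mathcal X_\pi|=o(n)$. In particular $|\Fix\pi|>2\delta n$ by (T2).

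For a sample $\pi$ from the full posterior $L_\pi/(n!L)$, the graph $\mathcal H_\pi$ has the law of $\mathcal H_{\pi^*}$, namely $\mathbf G(n,\lambda/n)$. With $c=e^{-\lambda_*}/4$, it has at least $2cn$ isolated vertices except with probability $e^{-\Omega(n)}$. As $\mu$ is at most $L/\Ln$ times the posterior, the same holds whp for $\pi\sim\mu$.

Take $R$ from Proposition~\ref{prop:locality}, and let $B=B_R(e)$ and $B^+=B_{R+1}(e)$. Their sizes are bounded in probability. Call $\pi$ \emph{good} if:
\begin{itemize}
\item $|\Fix\pi|>2\delta n$, and $\mathcal H_\pi$ has at least $2cn$ isolated vertices;
\item no pair in $\mathcal X_\pi$ or $\pi\mathcal X_\pi$ meets $B$;
\item $|\Delta_e^R(\Fix\pi)-\Delta_eM|\le\eps$.
\end{itemize}
The second condition holds whp, since these pairs cover $o(n)$ vertices and $e$ is random. By Markov's inequality, good permutations have $\mu$-mass at least $1/2$ with probability at least $1-2\eps-o(1)$. On this event there is $U\subset B^+$ such that the good $\pi$ with $\Fix\pi\cap B^+=U$ have mass at least $2^{-|B^+|-1}$. Put $A=B\setminus U$, and let $k$ be the number of edges of $H[U]$ meeting $B$.

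{\bf Step 2: an upper bound on $Z$.} Write $\mathcal H_\varphi-B$ for $\mathcal H_\varphi$ with the vertices of $B$ deleted. Let $\mathcal C$ be the set of permutations $\varphi$ that fix $B\cup U$ pointwise, have more than $2\delta n$ fixed points, and leave at least $cn$ isolated vertices in $\mathcal H_\varphi-B$. Define
\[
Z_0=\sum_{\varphi\in\mathcal C}e^{b|\mathcal H_\varphi-B|}.
\]
For a given $U$, neither $\mathcal C$ nor the terms of $Z_0$ depend on the noise at pairs meeting $B$.

Let $\pi'$ be obtained from $\pi$ by removing the elements of $A$ from their cycles and making them fixed points. This map is at most $n^{|A|}$-to-one, and it changes $\pi$ only on $A\cup\pi^{-1}A$. Whp all degrees in $G$ and $\mathsf G$ are at most $2nq=o(n)$. So $\pi'\in\mathcal C$ for each good $\pi$ with $\Fix\pi\cap B^+=U$. For such $\pi$, the second condition of goodness gives
\[
|\mathcal H_\pi|\le|\mathcal H_{\pi'}-B|+k+I_\pi,
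\]
where $I_\pi$ counts the pairs $h\in G^0$ with $\pi h\in\mathsf G^0$ such that $h$ or $\pi h$ meets $B$.

Condition on $H$, on $e$, and on the noise at pairs not meeting $B$, whose degrees we may assume to be at most $2nq$. For any fixed $\pi$, the variable $I_\pi$ is then a sum of independent indicators. At most $4nq|B|$ of them have mean $q_0$, at most $n|B|$ have mean $q_0^2$, and the others vanish. Hence the conditional mean of $e^{bI_\pi}$ is at most
\[
(1+qe^b)^{4nq|B|}(1+q^2e^b)^{n|B|}=e^{O(|B|)}.
\]
Sum over all $\pi$ with $\pi'\in\mathcal C$, apply Markov's inequality, and take a union bound over $U\subset B^+$. Outside an event of probability $o(1)$, the event of Step 1 therefore implies
\begin{equation}\label{eq:Zupper}
Z\le n^{|A|+o(1)}e^{bk}Z_0.
\end{equation}

{\bf Step 3: a lower bound on $\tilde Z$.} Let $W$ maximize $f_{\tilde H}$ among the sets that agree with $U$ outside $B$. Put $\tilde A=B\setminus W$, and let $\tilde k$ be the number of edges of $\tilde H[W]$ meeting $B$. For $\varphi\in\mathcal C$, choose distinct vertices $z_v\notin B^+$, one for each $v\in\tilde A$, that are isolated in $\mathcal H_\varphi-B$. Set
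\[
\pi=\varphi\circ\prod_{v\in\tilde A}(v\ z_v).
\]
All these permutations are distinct, because $z_v=\pi^{-1}(v)$. Each is near and fixes $W$ pointwise. After $e$ is reversed, its intersection graph contains both $\mathcal H_\varphi-B$ and $\tilde H[W]$. Thus $\tilde Z\ge(cn/2)^{|\tilde A|}e^{b\tilde k}Z_0$. Combining this with \eqref{eq:Zupper} and $\log n=(t+o(1))b$, we get
\[
b^{-1}\log(\tilde Z/Z)\ge\tilde k-k-t(|A|-|\tilde A|)-o(1)=f_{\tilde H}(W)-f_H(U)-o(1).
\]
The last difference is at least $\Delta_e^R(U)$ if $e\notin H$, and at least $-\Delta_e^R(U)$ if $e\in H$. The third condition of goodness now gives \eqref{eq:onesided}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For fixed $n$ and $p$, the distance $\TV(\mathsf P,\mathsf Q)$ is continuous in $s$. It is also nondecreasing, since sub-sampling both graphs again lowers $s$ under both hypotheses. By \cite[Theorem 1.1]{DD23a}, for large $n$ we can choose $\lambda_n$ such that $\TV=1/2$ at $\lambda=\lambda_n$, and $\lambda_n\to\lambda_*$.

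\begin{proof}[Proof of \eqref{eq:location}]
Take $\lambda=\lambda_n$ and a large constant $C'$. Suppose that $\varrho(\lambda_n)\ge t_n+C'/\log n$ along a subsequence. By Lemma~\ref{lem:local}(a), whp some large set $U$ has ratio at least $t_n+C'/(2\log n)$ in $H$. The permutations fixing $U$ pointwise then give
\[
L\ge\Theta\,n^{-|U|}p^{-|H[U]|}\ge e^n\quad\text{whp}.
\]
So $\TV\to1$, a contradiction.

Suppose instead that $\varrho(\lambda_n)\le t_n-C'/\log n$ along a subsequence. Then whp every nonempty subgraph of $H$ lies in the family of Lemma~\ref{lem:count}. Let $L'\le L$ be the density restricted to this event. We have $\E_{\mathsf P}L'\to1$, and $\E_{\mathsf P}L'^2\le1+o(1)$ by Lemma~\ref{lem:orbit}. So $\TV\to0$, again a contradiction. Since $\varrho$ is bi-Lipschitz near $\lambda_*$, \eqref{eq:location} follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:profile} and of the last assertion]
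Let $y_n$ be the value of $\E Y/(b\sqrt n)$ at $\lambda=\lambda_n$. This sequence is bounded. Indeed, by \eqref{eq:crude}, a subsequence with $y_n\to\infty$ would give $\TV\to1$ through \eqref{eq:test}. One with $y_n\to-\infty$ would give $\TV\to0$ through Proposition~\ref{prop:far}(b), with $\mathcal A$ the whole space. Pass to any subsequence on which $y_n$ has a limit $y$.

By \eqref{eq:crude}, $\E Y=O(b\sqrt n)$ whenever $\lambda=\lambda_n+O(n^{-1/2})$. So Proposition~\ref{prop:increment} applies along every such sequence. With Lemma~\ref{lem:noise} and Proposition~\ref{prop:cavity} it gives, uniformly in any such range,
\[
\Var(Y-bM)=o(nb^2),\qquad\frac{\mathrm d}{\mathrm d\lambda}\E Y=(\mathbf m+o(1))\,nb.
\]
Fix $x$, let $\lambda=\lambda_n+x/\sqrt n$, and put $\Xi=(M-\E M)/\sqrt n$. Then
\[
\frac{Y}{b\sqrt n}-(y+\mathbf mx+\Xi)\to0\quad\text{in probability},
\]
and $\Xi$ converges in law to $\mathcal N(0,\mathbf v)$ by Theorem~\ref{thm:clt}. Let $u=\Phi((y+\mathbf mx)/\sqrt{\mathbf v})$. By \eqref{eq:test}, $\liminf\TV\ge u$. Apply Proposition~\ref{prop:far}(b) to $\mathcal A=\{y+\mathbf mx+\Xi\le-\eps\}$ and let $\eps\to0$. This gives $\limsup\TV\le u$, and also $L\ge1-u-o(1)$ whp under $\mathsf P$.

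At $x=0$ we must have $u=1/2$, so $y=0$. As the subsequence was arbitrary, $\TV\to\Phi(x/\sigma)$ for every $x$. Monotonicity in $s$ and continuity of $\Phi$ make the convergence uniform, which is \eqref{eq:profile}.

Finally, $\E_{\mathsf P}[L;L\le n]=\mathsf Q[L\le n]\le1-u+o(1)$ and $\mathsf P[L>n]\le1/n$. Together with the lower bound on $L$, this shows that $L\to1-u$ in $\mathsf P$-probability.
\end{proof}

\end{document}
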